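# $L^1$ Hardy inequalities with weights: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of Psaradakis' weighted $L^1$ Hardy inequality with a mean curvature remainder, including its optimality and the two-sided estimate for the best remainder constant. The lower estimate comes from the triangle inequality for the signed distance, and the upper estimate and the optimality come from l'Hôpital's rule. Neither the cut locus, nor semiconcavity, nor the theory of viscosity solutions is needed.

## 1 Introduction

Let $\Omega\subsetneq\mathbb R^n$, $n\ge2$, be a domain and set $d(x):=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. For convex $\Omega$ and $s\ge1$, the weighted $L^1$ Hardy inequality says that

$$I[u]:=\int_\Omega\frac{|\nabla u|}{d^{s-1}}\,\mathrm dx-(s-1)\int_\Omega\frac{|u|}{d^s}\,\mathrm dx$$

is nonnegative for all $u\in C_c^\infty(\Omega)$; see [Avkh]. Psaradakis [Ps] showed that on smooth domains, convex or not, the best remainder constant

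$$\mathcal B_1(\Omega,s):=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}\frac{I[u]}{\int_\Omega|u|\,d^{1-s}\,\mathrm dx}$$

is controlled by the mean curvature of the boundary. The purpose of this note is to simplify the proof.

As usual, $\partial\Omega$ is of class $\mathcal C^2$ if near each boundary point $\Omega$ is the region on one side of a $C^2$ graph. We write $\nu$ for the inner unit normal and $\kappa_1,\dots,\kappa_{n-1}$ for the principal curvatures, that is, the eigenvalues of $-D\nu$. Their average is the mean curvature $\mathcal H$, and $\underline{\mathcal H}:=\inf_{\partial\Omega}\mathcal H$. The main theorem of [Ps] is contained in the following statement.

**Theorem A** *Suppose that $\partial\Omega$ is of class $\mathcal C^2$.*

*(i) For every $s\ge1$ we have $\mathcal B_1(\Omega,s)\ge(n-1)\underline{\mathcal H}$. That is, whenever $\underline{\mathcal H}>-\infty$, every $u\in C_c^\infty(\Omega)$ satisfies*

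$$\int_\Omega\frac{|\nabla u|}{d^{s-1}}\,\mathrm dx\ge(s-1)\int_\Omega\frac{|u|}{d^s}\,\mathrm dx+(n-1)\underline{\mathcal H}\int_\Omega\frac{|u|}{d^{s-1}}\,\mathrm dx.\tag{1.1}$$

*(ii) If $\Omega$ is bounded and $s\ge2$, then*

$$(n-1)\underline{\mathcal H}\le\mathcal B_1(\Omega,s)\le\frac{n-1}{|\partial\Omega|}\int_{\partial\Omega}\mathcal H\,\mathrm dS.\tag{1.2}$$

*Moreover, there are no $\beta<1$, $c>0$ and $B\in\mathbb R$ such that*

$$I[u]\ge c\int_\Omega\frac{|u|}{d^{s-\beta}}\,\mathrm dx+B\int_\Omega\frac{|u|}{d^{s-1}}\,\mathrm dx\quad\text{for all }u\in C_c^\infty(\Omega).\tag{1.3}$$

The failure of (1.3) for $\beta=0$ means that the constant $s-1$ in (1.1) is optimal. Its failure for all $\beta<1$ means that the exponent $s-1$ in the remainder is optimal. In [Ps] a uniform interior sphere condition is also assumed, as is $\mathcal H>0$ in part (ii). We use neither.

The main difficulty in Theorem A is the next result.

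**Theorem B** *If $\partial\Omega$ is of class $\mathcal C^2$, then $-\Delta d\ge(n-1)\underline{\mathcal H}$ in $\Omega$ in the sense of distributions. Moreover, $-\Delta d$ is a signed Radon measure on $\Omega$, its singular part is nonnegative, and its absolutely continuous part has density at least $(n-1)\underline{\mathcal H}$.*

The superharmonicity of $d$ when $\mathcal H\ge0$ goes back to Gromov [Gr]. In [Ps], Theorem B is deduced from the semiconcavity of $d$, the formula for $D^2d$ up to the cut locus, and the theorem that the closed cut locus of a $\mathcal C^2$ boundary has measure zero. Lewis, Li and Li [LLL], who obtain a sharper bound, and Giga and Pisante [GP] use instead the Itoh–Tanaka and Li–Nirenberg theorem that the distance from a $\mathcal C^{2,1}$ boundary to its cut locus is Lipschitz. A third route is to prove the bound in the barrier or viscosity sense (see [W] and [ChF]), and then to invoke a theorem converting such bounds into distributional ones (see [MMU]).

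Our proof avoids all of these results. By the triangle inequality, the discrete Laplacian of the signed distance at any point of $\Omega$ is at most its value at a nearest boundary point. This holds exactly, for every step size, so it can be integrated against a test function at once. Second derivatives of the distance are then needed only near $\partial\Omega$, where they exist classically.

Two inequalities valid in every open set are recorded in §2. Theorem B is proved in §3 and Theorem A in §4.

The idea of transferring second order information between a point and its nearest boundary point is not new. It is familiar in viscosity theory, where one translates or sup-convolves a test function; see [ESS], [CaC] and, in great generality, [MoS]-§4. These are the arguments closest to ours, and Lemma 2.2 is a finite difference form of the same idea. Lemma 2.1 is the standard computation also used in [Ps], and Lemma 3.1 is textbook material ([GTr]-§14.6); both are proved below. Characteristic functions of inner parallel sets already serve as test functions in [Ps]. By differentiating with respect to the level, we replace the separate estimates in Theorem 2.9, Proposition 4.1 and Theorem 4.7 of [Ps], as far as Theorem A needs them, by one computation.

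## 2 Two inequalities in arbitrary open sets

In this section $\Omega\subsetneq\mathbb R^n$ is any nonempty open set. The function $d$ is $1$-Lipschitz and decreases at unit rate along a segment to a nearest boundary point. Hence $|\nabla d|=1$ a.e. in $\Omega$.

Let $\mathrm{Lip}_c(\Omega)$ be the space of Lipschitz functions with compact support in $\Omega$. The mollifications of such a function converge to it in $W^{1,1}$, are nonnegative if it is, and are eventually supported in a fixed compact subset of $\Omega$, where all powers of $d$ are bounded. So $C_c^\infty(\Omega)$ may be replaced by $\mathrm{Lip}_c(\Omega)$ in the definition of $\mathcal B_1$, in (1.3), and in the weak form of Theorem B.

**Lemma 2.1.** *If $u\in\mathrm{Lip}_c(\Omega)$ and $v:=|u|\,d^{1-s}$, then*

$$I[u]\ge\int_\Omega\nabla v\cdot\nabla d\,\mathrm dx.$$

*Proof.* Almost everywhere, $\nabla v\cdot\nabla d=d^{1-s}\,\nabla|u|\cdot\nabla d-(s-1)|u|\,d^{-s}$ and $\nabla|u|\cdot\nabla d\le|\nabla u|$. ∎

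The signed distance is defined by $b:=\operatorname{dist}(\cdot,\partial\Omega)=d$ in $\Omega$ and $b:=-\operatorname{dist}(\cdot,\partial\Omega)$ elsewhere. It is $1$-Lipschitz on all of $\mathbb R^n$, because any segment from $\Omega$ to its complement meets $\partial\Omega$. For $h>0$ we define the discrete Laplacian

$$\Delta_hf(x):=\frac1{h^2}\sum_{i=1}^n\big(f(x+he_i)+f(x-he_i)-2f(x)\big).$$

The key observation is the following.

**Lemma 2.2.** *Let $x\in\Omega$ and let $y$ be any point of $\partial\Omega$ nearest to $x$. Then*

$$\Delta_hb(x)\le\Delta_hb(y)\quad\text{for all }h>0.$$

*Proof.* For every $z\in\mathbb R^n$,

$$b(x+z)-b(y+z)\le|x-y|=b(x)-b(y).$$

Hence $b(x+z)-b(x)\le b(y+z)-b(y)$. Sum over $z=\pm he_1,\dots,\pm he_n$. ∎

## 3 Mean curvature as a lower bound for $-\Delta d$

For the rest of the paper $\partial\Omega$ is of class $\mathcal C^2$. We first recall the classical facts about a thin neighborhood of the boundary.

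**Lemma 3.1.** *(1) The function $b$ is $C^2$ in an open subset of $\mathbb R^n$ containing $\partial\Omega$, and $-\Delta b=(n-1)\mathcal H$ on $\partial\Omega$.*

*(2) Let $\Omega$ be bounded, and let $A$ be the polynomial $A(t):=\int_{\partial\Omega}\prod_{i=1}^{n-1}(1-t\kappa_i)\,\mathrm dS$. There is $\delta>0$ such that $A>0$ on $[0,\delta]$ and, for every Borel function $g\ge0$,*

$$\int_{\{0<d<\delta\}}g(d)\,\mathrm dx=\int_0^\delta g(t)A(t)\,\mathrm dt.\tag{3.1}$$

*Proof.* The map $\Phi(y,t):=y+t\nu(y)$ is $C^1$ on $\partial\Omega\times\mathbb R$, with Jacobian $\prod_i(1-t\kappa_i(y))$. If $y\in\partial\Omega$ is nearest to $x\in\mathbb R^n$, then $x-y$ is normal to $\partial\Omega$ at $y$, and the segment from $y$ to $x$ meets $\partial\Omega$ only at $y$. Therefore

$$x=\Phi(y,b(x)).\tag{3.2}$$

(1) Fix $y_0\in\partial\Omega$. By the inverse function theorem, $\Phi$ is a $C^1$ diffeomorphism from a neighborhood $W$ of $(y_0,0)$ onto a neighborhood of $y_0$. In (3.2) we have $|b(x)|\le|x-y_0|$ and $|y-y_0|\le2|x-y_0|$, so $(y,b(x))\in W$ if $x$ is close to $y_0$. Thus near $y_0$ the nearest point $y=\xi(x)$ is unique, and $(\xi,b)=(\Phi|_W)^{-1}$ is $C^1$.

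Differentiate $x=\xi+b\,\nu(\xi)$ and take the scalar product with $\nu(\xi)$, which is orthogonal to the derivatives of both $\xi$ and $\nu\circ\xi$. This gives $\nabla b=\nu\circ\xi$, so $b$ is $C^2$ near $y_0$. Since $\nu\circ\xi$ equals $\nu$ on $\partial\Omega$ and is constant along normals, $D^2b(y_0)$ has eigenvalues $-\kappa_1(y_0),\dots,-\kappa_{n-1}(y_0),0$.

(2) We have just seen that $(\xi,b)\circ\Phi$ is the identity near each point $(y_0,0)$. By compactness there is $\delta>0$ such that on $\partial\Omega\times[0,\delta]$ this identity holds and the Jacobian is positive. Together with (3.2), this shows that $\Phi$ maps $\partial\Omega\times(0,\delta)$ diffeomorphically onto $\{0<d<\delta\}$, with $d(\Phi(y,t))=t$. Now (3.1) is the change of variables formula. ∎

*Proof of Theorem B.* Fix a nonempty open set $U\subset\subset\Omega$. All boundary points nearest to points of $U$ lie in the compact set

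$$K:=\{y\in\partial\Omega:\operatorname{dist}(y,U)\le\sup\nolimits_Ud\}.$$

Let $0\le\phi\in C_c^\infty(U)$. By translation invariance of Lebesgue measure and Lemma 2.2,

$$\int_{\mathbb R^n}b\,\Delta_h\phi\,\mathrm dx=\int_U\phi\,\Delta_hb\,\mathrm dx\le\Big(\max_K\Delta_hb\Big)\int_U\phi\,\mathrm dx.$$

Let $h\downarrow0$. By Taylor's formula, $\Delta_h\phi\to\Delta\phi$ uniformly, with supports in a fixed compact set. Since $b$ is $C^2$ near $K$, also $\Delta_hb\to\Delta b=-(n-1)\mathcal H$ uniformly on $K$. Hence

$$\int_\Omega\nabla\phi\cdot\nabla d\,\mathrm dx=-\int_\Omega d\,\Delta\phi\,\mathrm dx\ge c_U\int_\Omega\phi\,\mathrm dx,\qquad c_U:=(n-1)\min_K\mathcal H.$$

As $c_U\ge(n-1)\underline{\mathcal H}$ and $U$ is arbitrary, this proves the first assertion, which is all that Theorem A requires.

For the second, recall that a nonnegative distribution is a nonnegative Radon measure. So on each $U$ the distribution $-\Delta d$ is the sum of $c_U\,\mathrm dx$ and such a measure. Its singular part is therefore nonnegative, and the density of its absolutely continuous part is at least $c_U$ a.e. in $U$. ∎

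**Remark 3.2.** In particular, $\mathcal H\ge0$ implies $-\Delta d\ge0$ in $\Omega$. The converse follows from Lemma 3.1(1) by continuity. This recovers the characterization of mean convexity in [Gr], [LLL] and [Ps].

## 4 Proof of Theorem A

### 4.1 The lower estimate

We may assume $\underline{\mathcal H}>-\infty$. For $u\in C_c^\infty(\Omega)$, the function $v=|u|\,d^{1-s}$ is nonnegative and belongs to $\mathrm{Lip}_c(\Omega)$. By Lemma 2.1 and Theorem B,

$$I[u]\ge\int_\Omega\nabla v\cdot\nabla d\,\mathrm dx\ge(n-1)\underline{\mathcal H}\int_\Omega v\,\mathrm dx.$$

This proves (i) and the first inequality in (1.2). ∎

### 4.2 The upper estimate and optimality

Let $\Omega$ be bounded and $s\ge2$, and take $A$ and $\delta$ from Lemma 3.1(2). For $0<\varepsilon<\delta$ and $\beta\in\mathbb R$, set

$$D_\beta(\varepsilon):=\int_{\{d>\varepsilon\}}d^{\beta-s}\,\mathrm dx,\qquad N(\varepsilon):=\varepsilon^{1-s}A(\varepsilon)-(s-1)D_0(\varepsilon).$$

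We test with $u_\tau:=\min\{1,(d-\varepsilon)_+/\tau\}\in\mathrm{Lip}_c(\Omega)$, where $0<\tau<\delta-\varepsilon$. By (3.1), the gradient term in $I[u_\tau]$ equals $\tau^{-1}\int_\varepsilon^{\varepsilon+\tau}t^{1-s}A(t)\,\mathrm dt$. Hence, as $\tau\downarrow0$,

$$I[u_\tau]\to N(\varepsilon),\qquad\int_\Omega u_\tau\,d^{\beta-s}\,\mathrm dx\to D_\beta(\varepsilon).\tag{4.1}$$

By (3.1) again,

$$D_\beta'(\varepsilon)=-\varepsilon^{\beta-s}A(\varepsilon),\qquad\text{and so}\qquad N'(\varepsilon)=\varepsilon^{1-s}A'(\varepsilon).$$

Since $s\ge2$ and $A(0)>0$, we have $D_1(\varepsilon)\to\infty$ as $\varepsilon\downarrow0$. L'Hôpital's rule, in the form that requires only the denominator to diverge, gives

$$\lim_{\varepsilon\downarrow0}\frac{N(\varepsilon)}{D_1(\varepsilon)}=-\frac{A'(0)}{A(0)}=\frac{n-1}{|\partial\Omega|}\int_{\partial\Omega}\mathcal H\,\mathrm dS,\tag{4.2}$$

$$\lim_{\varepsilon\downarrow0}\frac{D_\beta(\varepsilon)}{D_1(\varepsilon)}=\lim_{\varepsilon\downarrow0}\varepsilon^{\beta-1}=\infty\qquad\text{for }\beta<1.\tag{4.3}$$

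By (4.1), $\mathcal B_1(\Omega,s)\le N/D_1$ on $(0,\delta)$, so (4.2) yields the second inequality in (1.2). If (1.3) held, then (4.1) would give $N/D_1\ge c\,D_\beta/D_1+B$ on $(0,\delta)$, contradicting (4.2) and (4.3). This completes the proof of Theorem A. ∎

**Example 4.1 (Ball).** On a sphere of radius $R$ we have $\mathcal H\equiv1/R$. So (1.2) gives $\mathcal B_1(B_R,s)=(n-1)/R$ for $s\ge2$, as found in [Ps].

**Remark 4.2.** On every domain with $\mathcal C^2$ boundary,

$$\lim_{s\to\infty}\mathcal B_1(\Omega,s)=(n-1)\underline{\mathcal H}.$$

Thus the remainder constant in (1.1) is the best one valid for all $s$ simultaneously, and no finite such constant exists if $\underline{\mathcal H}=-\infty$.

Indeed, take $0\le v\in C_c^\infty(\Omega)\setminus\{0\}$ supported close to a point $y\in\partial\Omega$, and put $\lambda:=(s-1)v/d$. Then

$$I[d^{s-1}v]=\int_\Omega\big(|\nabla v+\lambda\nabla d|-\lambda\big)\,\mathrm dx.$$

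The integrand is at most $|\nabla v|$ in absolute value. It tends a.e. to $\nabla v\cdot\nabla d$ as $s\to\infty$, since $\lambda\to\infty$ where $v>0$, and $\nabla v=0$ where $v=0$. Therefore

$$\limsup_{s\to\infty}\mathcal B_1(\Omega,s)\le\frac{\int_\Omega v\,(-\Delta d)\,\mathrm dx}{\int_\Omega v\,\mathrm dx}.$$

By Lemma 3.1(1), the right hand side tends to $(n-1)\mathcal H(y)$ as the support of $v$ shrinks to $y$. Taking the infimum over $y$ and using Theorem A(i) proves the claim.

## References

[Avkh] AVKHADIEV, F. G.: *Hardy type inequalities in higher dimensions with explicit estimate of constants.* Lobachevskii J. Math. **21**, 3-31 (2006).

[CaC] CAFFARELLI, L. A., CÓRDOBA, A.: *An elementary regularity theory of minimal surfaces.* Differential Integral Equations **6**, 1-13 (1993).

[ChF] CHOE, J., FRASER, A.: *Mean curvature in manifolds with Ricci curvature bounded from below.* `arXiv:1605.06602`.

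[ESS] EVANS, L. C., SONER, H. M., SOUGANIDIS, P. E.: *Phase transitions and generalized motion by mean curvature.* Comm. Pure Appl. Math. **45**, 1097-1123 (1992).

[GP] GIGA, Y., PISANTE, G.: *On representation of boundary integrals involving the mean curvature for mean-convex domains.* `arXiv:1303.4281`.

[GTr] GILBARG, D., TRUDINGER, N. S.: **Elliptic Partial Differential Equations of Second Order** (2nd edition). Springer (1983).

[Gr] GROMOV, M.: *Sign and geometric meaning of curvature.* Rend. Semin. Mat. Fis. Milano **61**, 9-123 (1991).

[LLL] LEWIS, R. T., LI, J., LI, Y.-Y.: *A geometric characterization of a sharp Hardy inequality.* J. Funct. Anal. **262**, 3159-3185 (2012).

[MMU] MANTEGAZZA, C., MASCELLANI, G., URALTSEV, G.: *On the distributional Hessian of the distance function.* Pacific J. Math. **270**, 151-166 (2014).

[MoS] MONDINO, A., SEMOLA, D.: *Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds.* `arXiv:2107.12344`.

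[Ps] PSARADAKIS, G.: *$L^1$ Hardy inequalities with weights.* `arXiv:1302.4431`.

[W] WU, H.: *An elementary method in the study of nonnegative curvature.* Acta Math. **142**, 57-78 (1979).
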